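\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\newcommand{\hp}{{\mathbb H}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Time-changed renewal processes and inverse subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A renewal process remains a renewal process when it is time-changed by an independent inverse subordinator. For the Poisson process, no other independent time change has this property. This paper finds all renewal processes for which that converse is true: they are exactly those whose waiting time has a Laplace transform that is one-to-one on the right half-plane. The class contains every fractional Poisson process. It contains the gamma renewal process of shape $k$ if and only if $k\leq 2$, and this threshold is the same for continuous time changes. The paper also shows that the time-changed gamma renewal process identifies the inverse $\beta$-stable subordinator, among all independent time changes, if and only if $k(1-\beta)\leq 2$.
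\end{abstract}

\maketitle

\section{Introduction}

The fractional Poisson process (FPP) of order $0<\beta\leq 1$ is the renewal process whose waiting times have the Mittag-Leffler law, with Laplace transform (LT) $\lambda/(\lambda+s^\beta)$. Meerschaert, Nane and Vellaisamy \cite[Theorems 2.2 and 4.1]{MNV} proved that it arises by running a Poisson process on the clock of an independent inverse stable subordinator, and that the inverse of any strictly increasing subordinator likewise produces a renewal process. For the Poisson process there is also a converse, due to Kingman \cite{Kingman} and Grandell \cite{Grandell}: a Cox process is a renewal process only if its clock is an inverse subordinator. See Constantinescu, Loeffen and Patie \cite{CLP} for the connection between the two results.

Now replace the Poisson process by an arbitrary renewal process
\begin{equation}\label{Ndef}
N(t)=\max\{n\geq 0:V_n\leq t\},\qquad V_n=W_1+\cdots+W_n,
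\end{equation}
where the $W_n$ are IID with law $F$ on $(0,\infty)$. If $E(t)$ is an independent inverse subordinator, then $N(E(t))$ is again a renewal process. The argument of \cite{MNV} carries over, and Khandakar and Pal \cite[Section 5]{KP} recently gave the details for gamma and generalized Mittag-Leffler waiting times of shape $2$. The converse is a different matter. In the Poisson case, the law of $N(E(t))$ always determines the law of the clock, and there is no such principle for general $F$.

In this paper, we prove that the converse holds for $N$ if and only if
\[
\tilde F(z)=\int_0^\infty e^{-zt}F(dt)
\]
is one-to-one on $\re z>0$ (Theorem \ref{main}). No moment or smoothness condition is placed on $F$, and no continuity, stationarity or Markov condition on the clock. The Kingman--Grandell converse is the case $\tilde F(z)=\lambda/(\lambda+z)$. When the criterion fails, we construct a clock which is not an inverse subordinator, and which still turns $N$ into a renewal process.

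The clocks in \cite{MNV} are continuous, and Section \ref{cont} takes up that class separately. There we obtain a sufficient condition and a necessary condition for the converse, which agree for gamma, generalized Mittag-Leffler and phase-type waiting times. Section \ref{stable} returns to the inverse stable subordinator. One consequence is that a Cox process whose $k$th, $2k$th, $3k$th, \dots\ arrivals have the same joint law as those of the FPP is forced to be the FPP precisely when $k(1-\beta)\leq 2$.

\section{Recovering the time change}

A {\it time change} is a process $E(t)$, $t\geq 0$, independent of $N$, whose paths are finite, nonnegative, nondecreasing, right-continuous and unbounded. Put
\[
D(r)=\inf\{t\geq 0:E(t)>r\},\qquad G(r)=\inf\{t\geq 0:E(t)\geq r\}.
\]
Then $D$ is right-continuous, $G(0)=0$, $G(r)=D(r-)$ for $r>0$, and $E(t)=\inf\{r\geq 0:D(r)>t\}$. We call $E$ an {\it inverse subordinator} if $D$ is a subordinator. Since $N(E(t))\geq n$ if and only if $t\geq G(V_n)$, the arrival times of $N(E(t))$ are $\tau_n=G(V_n)$. We call $N(E(t))$ a renewal process if the waiting times $J_n=\tau_n-\tau_{n-1}$ are IID. They may vanish with positive probability, but $\P(J_1=0)<1$ because $\tau_n\to\infty$.

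A subordinator has no fixed discontinuities. So if $D$ is a subordinator with $\E[e^{-sD(r)}]=e^{-r\psi(s)}$, conditioning on $(W_n)$ as in \cite{MNV} gives
\begin{equation}\label{direct}
\E\big[e^{-s_1J_1-\cdots-s_nJ_n}\big]=\prod_{i=1}^n\tilde F(\psi(s_i)),
\end{equation}
and $N(E(t))$ is a renewal process. Two lemmas are needed to reverse this implication. Write $\hp_a=\{z:\re z>a\}$, let $F^{*n}$ be the law of $V_n$, and let $C$ denote a finite constant whose value may change.

\begin{lemma}\label{tail}
Suppose that $N(E(t))$ is a renewal process, and let $\varphi(s)=\E[e^{-sJ_1}]$. If $s,b>0$ and $\varphi(s)<\tilde F(b)$, then
\[
\E[e^{-sG(t)}]\leq \frac{e^{-bt}}{\tilde F(b)-\varphi(s)}\quad\text{for all $t\geq 0$.}
\]
\end{lemma}

\begin{proof}
Let $r=1/\tilde F(b)$. A random walk with step law $re^{-bw}F(dw)$ crosses the level $t$ almost surely. Hence
\[
1=\sum_{n=0}^\infty r^{n+1}\E\big[e^{-bV_{n+1}};V_n\leq t<V_{n+1}\big]\leq e^{-bt}\sum_{n=0}^\infty r^{n+1}\P(V_n\leq t).
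\]
By independence and monotonicity,
\[
\E[e^{-sG(t)}]\,\P(V_n\leq t)\leq\E[e^{-sG(V_n)}]=\varphi(s)^n .
\]
Multiply the first display by $\E[e^{-sG(t)}]$ and sum the geometric series.
\end{proof}

The next proof uses Rad\'o's theorem \cite[Theorem 2.11]{Pomm}: If the boundaries of Jordan domains $\Omega_j$ have parametrizations converging uniformly to a parametrization of the boundary of a Jordan domain $\Omega$, then the Riemann maps of the unit disc onto $\Omega_j$, with a common value and a positive derivative at $0$, converge uniformly on the closed disc to the corresponding map onto $\Omega$.

\begin{lemma}\label{unique}
Suppose that $\tilde F$ is one-to-one on $\hp_{a_0}$, where $a_0\geq 0$. Then $F$ is absolutely continuous. Moreover, let $h_1,h_2:[0,\infty)\to[0,\infty)$ be nonincreasing, left-continuous, and $O(e^{-bt})$ for some $b>a_0$. If $\int h_1\,dF^{*n}=\int h_2\,dF^{*n}$ for all $n\geq 0$, then $h_1=h_2$.
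\end{lemma}

\begin{proof}
The integral of $|\tilde F'|^2$ over $\hp_{a_0}$ is the area of the image, so it is at most $\pi$. Thus $\tilde F'$ is square integrable on some line $\re z=x>a_0$, and $te^{-xt}F(dt)$ has a density by the Plancherel theorem. Hence $F$ has a density.

Fix $a\in(a_0,b)$. By the Riemann--Lebesgue lemma, $\tilde F(z)\to 0$ as $z\to\infty$ in $\overline{\hp}_a$. Also $\tilde F$ has no zero in $\hp_{a_0}$, since near a zero it would repeat the values that it takes at large real points. So $\tilde F$ is a continuous injection of $\overline{\hp}_a\cup\{\infty\}$, and $\Omega=\tilde F(\hp_a)$ is a Jordan domain with $0$ on its boundary. Fix $\lambda>0$ and let
\[
g(z)=1-\frac{2(\lambda+a)}{z+\lambda},
\]
which maps $\hp_a$ conformally onto the unit disc. It is the LT of $\mu(du)=\delta_0(du)+f(u)du$, where $f(u)=-2(\lambda+a)e^{-\lambda u}$. Define $\omega$ on $\overline\Omega$ by $\omega\circ\tilde F=g$.

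We claim that there are polynomials $p_j$ such that
\begin{equation}\label{poly}
p_j\to\omega\ \text{uniformly on }\overline\Omega,\qquad \sup_j\iint_\Omega|p_j'|^2<\infty .
\end{equation}
By the Schoenflies theorem, some homeomorphism of the plane carries the unit disc onto $\Omega$. Let $\Omega_j\supset\overline\Omega$ be the image of the disc of radius $1+1/j$. Rad\'o's theorem gives conformal maps $\omega_j$ of $\Omega_j$ onto the unit disc with $\omega_j^{-1}\to\omega^{-1}$ uniformly. Since $\omega$ is uniformly continuous, $\omega_j\to\omega$ uniformly on $\overline\Omega$. Also $\iint_\Omega|\omega_j'|^2\leq\pi$. By Runge's theorem, polynomials approximate $\omega_j$ uniformly on a neighborhood of $\overline\Omega$, and \eqref{poly} follows.

Now $g_j=p_j\circ\tilde F$ is the LT of a measure $\mu_j(du)=p_j(0)\delta_0(du)+f_j(u)du$, which is a finite linear combination of the $F^{*n}$. Let $\mathcal H=L^2((0,\infty),ue^{-2au}du)$. The Plancherel theorem and a change of variable give
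\[
\pi\|f_j\|_{\mathcal H}^2=\iint_{\hp_a}|g_j'|^2=\iint_\Omega|p_j'|^2,
\]
so $(f_j)$ is bounded in $\mathcal H$. For real $x>a$, the inner product of $f_j$ with $e^{-(x-2a)u}$ is $-g_j'(x)$, which tends to $-g'(x)$. These exponentials span a dense subspace, so $f_j\to f$ weakly in $\mathcal H$. For $t>0$ we can write
\[
\mu_j[0,t]=g_j(a+1/t)+\langle f_j,\ell_t\rangle_{\mathcal H},\qquad
\ell_t(u)=\frac{e^{2au}}u\Big(I(u\leq t)-e^{-(a+1/t)u}\Big),
\]
and the same identity holds for $\mu,g,f$. Here
\[
\|\ell_t\|_{\mathcal H}^2\leq (a+1/t)^2e^{2at}\int_0^tu\,du+\int_t^\infty e^{-2u/t}\frac{du}u\leq(1+at)^2e^{2at}.
\]
Therefore $\mu_j[0,t]\to\mu[0,t]$ and $|\mu_j[0,t]|\leq C(1+t)e^{at}$. Both statements also hold at $t=0$, because $p_j(0)\to\omega(0)=1$.

Finally, write $h(u)=h_1(u)-h_2(u)=\sigma[u,\infty)$, where $\sigma$ is a signed measure on $[0,\infty)$. Since $a<b$, we have $\int(1+t)e^{at}|\sigma|(dt)<\infty$. Dominated convergence yields
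\[
0=\int h\,d\mu_j=\int\mu_j[0,t]\,\sigma(dt)\longrightarrow\int\mu[0,t]\,\sigma(dt)=\int h\,d\mu .
\]
The case $n=0$ of the hypothesis says that $h(0)=0$. Hence $\int_0^\infty e^{-\lambda u}h(u)du=0$ for every $\lambda>0$, and $h=0$ by left-continuity.
\end{proof}

\begin{theorem}\label{converse}
Suppose that $\tilde F$ is one-to-one on $\hp_a$, where $a\geq 0$. If $N(E(t))$ is a renewal process with $\P(J_1=0)<\tilde F(a)$, then $E$ is an inverse subordinator.
\end{theorem}

\begin{proof}
Since $\tilde F$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$, the equation $\tilde F(\psi(s))=\varphi(s)$ defines an increasing function $\psi$ on $(0,\infty)$. As $\varphi(s)\to\P(J_1=0)$ when $s\to\infty$, we can choose $s_0>0$ and $b>a$ with $\varphi(s_0)<\tilde F(b)$. Then $\psi(s_0)>b$.

Fix $s_1\geq\cdots\geq s_n\geq s_0$ and set $s_{n+1}=0$. For $u_1,\ldots,u_n\geq 0$ let $t_i=u_1+\cdots+u_i$, and define
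\begin{align*}
m_1(u_1,\ldots,u_n)&=\E\exp\Big(-\sum_{i=1}^ns_i[G(t_i)-G(t_{i-1})]\Big)\\
&=\E\exp\Big(-\sum_{i=1}^n(s_i-s_{i+1})G(t_i)\Big),\\
m_2(u_1,\ldots,u_n)&=\exp\Big(-\sum_{i=1}^nu_i\psi(s_i)\Big).
\end{align*}
Both functions are nonincreasing and left-continuous in each variable. Both are at most $Ce^{-bt_n}$, by Lemma \ref{tail} and the choice of $b$. Since the $J_n$ are IID, both have the integral $\prod_i\varphi(s_i)^{k_i}$ against $F^{*k_1}\times\cdots\times F^{*k_n}$, for any integers $k_i\geq 0$.

Fix $k_2,\ldots,k_n$, integrate out $u_2,\ldots,u_n$, and apply Lemma \ref{unique} in the variable $u_1$. This shows that the two partial integrals agree at every $u_1$. Now fix $u_1$ and repeat in the variable $u_2$, and so on. After $n$ steps we obtain $m_1=m_2$.

The case $n=1$ reads $\E[e^{-sG(u)}]=e^{-u\psi(s)}$ for $s\geq s_0$. Hence the joint LT of the increments $G(t_i)-G(t_{i-1})$ equals $\prod_i\E[e^{-s_iG(u_i)}]$ on an open set, and so on $(0,\infty)^n$ by analyticity. Thus $G$ has stationary independent increments. Since $\E[e^{-s_0G(u)}]$ is continuous in $u$, we have $D(u)=G(u+)=G(u)$ almost surely for each $u\geq 0$. Therefore $D$ is a subordinator.
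\end{proof}

\begin{remark}
Lemma \ref{unique} has relatives in signal processing and Banach algebras. Shapiro and Silverman \cite{SS} showed that the covariances of a stationary process sampled at renewal times determine its spectral density if the characteristic function of $F$ is one-to-one on the real line. Newman, Schwartz and Shapiro \cite{NSS} studied when a function with a one-to-one transform generates the convolution algebra $L_1(0,\infty)$. In our problem, the exponential decay supplied by Lemma \ref{tail} removes the need for any condition on the imaginary axis. The construction in \eqref{poly} is the classical one of Walsh and Farrell, and the estimate of $\mu_j[0,t]$ follows the proof of Fej\'er's Tauberian theorem.
\end{remark}

\section{Indistinguishable time changes}

This section shows how to alter the law of a subordinator without altering its law at the times $V_n$. Call a real function $H(u,v)$ on $[0,\infty)^2$ a {\it null kernel} if $H$ and $\partial_vH$ are continuous and decay exponentially in $u+v$, $H(0,0)\neq 0$, and
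\begin{equation}\label{null}
\int_0^\infty\int_0^wH(u+r,v+w-r)\,dr\,F(dw)=0\quad\text{for all $u,v\geq 0$.}
\end{equation}
For the exponential $e^{-z_1u-z_2v}$, with distinct $z_1,z_2\in\hp_0$, the left side of \eqref{null} equals
\begin{equation}\label{divided}
e^{-z_1u-z_2v}\,\frac{\tilde F(z_2)-\tilde F(z_1)}{z_1-z_2}.
\end{equation}

The subordinator to be altered is a sum $S=S_0+Y$ of two independent parts. The process $Y$ is compound Poisson, with rate $c>0$ and jump law $\rho(dx)=\beta x^{-1-\beta}I(x>1)dx$ for some $0<\beta<1$. Its Laplace exponent is $\psi_1(s)=c(1-\tilde\rho(s))$. Splitting the convolution integral at its midpoint shows that $\rho*\rho\leq C\rho$. The process $S_0$ is a driftless subordinator, possibly zero, with jumps of size at most $1$, so its Laplace exponent $\psi_0$ is entire. We assume that
\begin{equation}\label{growth}
|\psi_0(s)|\leq C|s|^\delta\quad\text{for $\re s\geq-1/2$,}
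\end{equation}
where $0<\delta<1$. Fix $\gamma\in(\delta,1)$ and put
\[
M(t)=\int_{\re s=-1/2}\exp\big((t+1)|\psi_0(s)|-\re(1+s)^\gamma\big)\,|ds| .
\]
This is finite, because $\re(1+s)^\gamma\geq\cos(\pi\gamma/2)|s|^\gamma$ for $\re s\geq-1/2$. Condition \eqref{growth} will be checked using the elementary bound
\begin{equation}\label{elem}
|1-e^{-sx}|\leq 3\min(1,x|s|)\quad\text{for $0<x\leq 1$ and $\re s\geq-1/2$.}
\end{equation}

\begin{lemma}\label{construct}
Suppose that there is a null kernel with
\begin{equation}\label{dom}
\big(|H(u,v)|+|\partial_vH(u,v)|\big)M(u+v)\leq Ce^{-c(u+v)}.
\end{equation}
Then there is a time change $E$ such that $D$ is not a subordinator, the laws of $D$ and $S$ are mutually absolutely continuous, and $N(E(t))$ is a renewal process whose waiting times have LT $\tilde F(\psi_0(s)+\psi_1(s))$.
\end{lemma}

\begin{proof}
We will reweight the times and sizes of the first two jumps of $Y$. Let
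\[
\kappa(t,s)=\exp\big(-s-(1+s)^\gamma+t\psi_0(s)\big),\qquad
K_t(x)=\frac1{2\pi i}\int_{\re s=-1/2}e^{sx}\kappa(t,s)\,ds .
\]
Moving the contour to the right, which \eqref{growth} permits, shows that $K_t(x)=0$ for $x<1$. The function $K_t$ is real, its LT is $\kappa(t,s)$, and
\[
|K_t(x)|+|\partial_tK_t(x)|\leq CM(t)e^{-x/2}.
\]
Define signed measures
\[
L_{u,v}(dx)=H(u,v)K_{u+v}(x)\,dx,\qquad L'_{u,v}(dx)=\partial_v\big[H(u,v)K_{u+v}(x)\big]dx .
\]
By \eqref{dom}, both are bounded in absolute value by $Ce^{-c(u+v)}\rho(dx)$.

Let the first two jumps of $Y$ occur at times $U_1$ and $U_1+U_2$, with sizes $\xi_1$ and $\xi_2$. Let $A$ be the density of $(L_{u,0}*\rho)(dx)\,du$ with respect to the law of $(U_1,\xi_1)$, and let $B$ be the density of
\[
\Big[L'_{u,v}(dx)\rho(dy)+cL_{u,v}(dx)(\rho-\rho*\rho)(dy)\Big]du\,dv
\]
with respect to the law of $(U_1,U_2,\xi_1,\xi_2)$. Both densities are bounded, since $\rho*\rho\leq C\rho$. Thus
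\[
R=A(U_1,\xi_1)+B(U_1,U_2,\xi_1,\xi_2)
\]
is a bounded random variable.

Take $0=t_0<t_1<\cdots<t_n$ and $s_1,\ldots,s_n\geq 0$. Let $s(t)=s_i$ on $(t_{i-1},t_i]$, and $s(t)=s_{n+1}=0$ for $t>t_n$. Set
\begin{gather*}
P=\exp\Big(-\sum_{i=1}^n(t_i-t_{i-1})\psi_0(s_i)\Big),\qquad q(t)=\exp\Big(-\int_t^\infty\psi_1(s(r))\,dr\Big),\\
Z(t)=\int_0^t\tilde L_{u,t-u}(s(u))\,du=\int_0^tH(u,t-u)\kappa(t,s(u))\,du .
\end{gather*}
Then $|Z(t)|\leq Cte^{-ct}$. The product $Zq$ is absolutely continuous, and for almost every $t$,
\[
(Zq)'(t)=q(t)\Big[\tilde L_{t,0}(s(t))+\int_0^t\Big(\tilde L'_{u,t-u}(s(u))+\psi_1(s(t))\tilde L_{u,t-u}(s(u))\Big)du\Big].
\]
Now compute $\E[Re^{-\int s\,dS}]$. The part $S_0$ contributes the factor $P$. Since $Y$ starts afresh after each jump, the jumps following one at time $t$ contribute $q(t)$. So $A$ produces the first term in the square brackets, and $B$ produces the second with $t=u+v$, each multiplied by $P\tilde\rho(s(t))q(t)$ and integrated over $t$. Therefore
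\begin{equation}\label{key}
\begin{split}
\E\big[Re^{-\int s\,dS}\big]&=P\int_0^\infty\tilde\rho(s(t))(Zq)'(t)\,dt\\
&=\sum_{i=1}^n\big(\tilde\rho(s_i)-\tilde\rho(s_{i+1})\big)P\,q(t_i)Z(t_i).
\end{split}
\end{equation}
Taking every $s_i=0$ shows that $\E R=0$. Hence, for small $\varepsilon>0$, the measure $\Q=(1+\varepsilon R)\P$ is a probability equivalent to $\P$. Let $D$ be independent of $N$, with the law of $S$ under $\Q$, and let $E$ be its inverse. Like $S$, the process $D$ has no fixed discontinuities, so $\tau_n=D(V_n)$ almost surely.

Next substitute $t_i=V_i$ in \eqref{key}. The quantity $Pq(V_i)Z(V_i)$ is the sum over $1\leq j\leq i$ of the bounded random variables
\[
\Big[P\,\kappa(V_i,s_j)\,q(V_i)\Big]\int_0^{W_j}H\big(V_{j-1}+r,\,(V_i-V_j)+W_j-r\big)\,dr .
\]
The expression in square brackets does not depend on $W_j$. Indeed, the factor $e^{-W_j\psi_0(s_j)}$ in $P$ cancels the factor $e^{W_j\psi_0(s_j)}$ in $\kappa(V_i,s_j)$, and $q(V_i)$ involves only $W_{i+1},\ldots,W_n$. Neither $V_{j-1}$ nor $V_i-V_j$ depends on $W_j$. So integrating over $W_j$ first gives zero, by \eqref{null}. It follows that $(D(V_n))_{n\geq 1}$ and $(S(V_n))_{n\geq 1}$ have the same law, and \eqref{direct} shows that $N(E(t))$ is the required renewal process.

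If $D$ were a subordinator, then \eqref{direct} and the strict monotonicity of $\tilde F$ on $[0,\infty)$ would force it to have the same Laplace exponent as $S$. But \eqref{key} with $n=1$ gives
\[
\E[e^{-sD(t)}]-\E[e^{-sS(t)}]=\varepsilon\big(\tilde\rho(s)-1\big)e^{-s-(1+s)^\gamma}\int_0^tH(u,t-u)\,du .
\]
This is nonzero for $s>0$ and small $t>0$, because $H(0,0)\neq 0$.
\end{proof}

\begin{theorem}\label{main}
For any law $F$ on $(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\tilde F$ is one-to-one on $\re z>0$.
\item[(ii)] The time changes $E$ for which $N(E(t))$ is a renewal process are exactly the inverse subordinators.
\end{enumerate}
More generally, for each $a\geq 0$, the function $\tilde F$ is one-to-one on $\hp_a$ if and only if every time change that makes $N(E(t))$ a renewal process with $\P(J_1=0)<\tilde F(a)$ is an inverse subordinator.
\end{theorem}

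\begin{proof}
In view of \eqref{direct}, the first assertion is the case $a=0$ of the second. One direction is Theorem \ref{converse}. For the other, suppose that $\tilde F(z_1)=\tilde F(z_2)$ for distinct $z_1,z_2\in\hp_a$. By \eqref{divided}, $H(u,v)=\re e^{-z_1u-z_2v}$ is a null kernel. Take $S_0=0$, so that $M$ is constant, and choose $c$ with $a<c<\min(\re z_1,\re z_2)$. Then \eqref{dom} holds. Lemma \ref{construct} gives a time change, not an inverse subordinator, for which $N(E(t))$ is a renewal process with $\P(J_1=0)=\tilde F(c)<\tilde F(a)$.
\end{proof}

\begin{remark}
By Lemma \ref{unique}, statement (ii) fails whenever $F$ is not absolutely continuous. It also fails for some very regular laws. The transform $(1+z)^{-3}$ takes the value $-1/64$ at both of the points $1\pm2\sqrt3\,i$. Combining Theorem \ref{main} for this law with its Poisson case, we find a Cox process which is not a renewal process, although every third arrival of it forms one. With every second arrival this cannot happen, since $(1+z)^{-2}$ is one-to-one on $\hp_0$.
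\end{remark}

\section{Continuous time changes}\label{cont}

Call a time change {\it continuous} if it has continuous paths and $E(0)=0$, or equivalently, if $D$ is strictly increasing. The counterexamples in the proof of Theorem \ref{main} have jumps. To obtain continuous ones we give $S_0$ an infinite L\'evy measure, and this calls for a null kernel that decays faster than any exponential.

\begin{theorem}\label{contthm}
If $\tilde F$ is one-to-one on some half-plane $\hp_a$, then every continuous time change for which $N(E(t))$ is a renewal process is an inverse subordinator. On the other hand, there is a continuous time change, not an inverse subordinator, for which $N(E(t))$ is a renewal process, in each of the following cases.
\begin{enumerate}
\item[(a)] There are continuous paths $z_1,z_2:[0,\infty)\to\hp_0$, with real parts tending to infinity, such that for all $r\geq 0$,
\[
z_1(r)\neq z_2(r),\qquad\tilde F(z_1(r))=\tilde F(z_2(r)),\qquad\tilde F'(z_2(r))\neq 0 .
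\]
\item[(b)] $\tilde F(x)$ varies regularly with index $-k$ as $x\to+\infty$, where $k>2$.
\item[(c)] $F$ gives no mass to some interval $(0,d)$, $d>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A continuous time change has $J_1>0$, so the first assertion follows from Theorem \ref{converse}. For $j\geq 1$, let $X_j$ be the Banach space of complex functions $H$ on $[0,\infty)^2$, continuous together with $\partial_vH$, such that
\[
\|H\|_j=\sup_{u,v\geq 0}e^{j(u+v)}\big(|H(u,v)|+|\partial_vH(u,v)|\big)<\infty .
\]
We first show that in each case some null kernel belongs to every $X_j$. In case (c), any smooth real function supported in $\{u+v<d\}$ with $H(0,0)=1$ will do.

In case (a), we imitate the pole-shifting proof of Runge's theorem. Choose $r_1<r_2<\cdots$ so that both paths lie in $\hp_j$ for $r\geq r_j$. Let $e_r(u,v)=e^{-z_1(r)u-z_2(r)v}$, and let $Y_j\subset X_j$ be the linear span of $\{e_r:r\geq r_j\}$. We claim that $Y_{j+1}$ is dense in $Y_j$ for the norm $\|\cdot\|_j$. Let $\Lambda$ be a continuous linear functional on $X_j$ that vanishes on $Y_{j+1}$. The function $\Phi(z,z')=\Lambda(e^{-zu-z'v})$ is analytic on $\hp_j\times\hp_j$. For each $r$, there is a unique germ $\sigma_r$ of an analytic function at $z_1(r)$ with $\tilde F\circ\sigma_r=\tilde F$ and $\sigma_r(z_1(r))=z_2(r)$. By uniqueness, the germs $\Phi(z,\sigma_r(z))$, $r\geq r_j$, are analytic continuations of one another along $z_1$. They vanish at $z=z_1(r)$ when $r\geq r_{j+1}$. Since $z_1$ is not constant on that range, one of them has a non-isolated zero, and so all of them vanish identically. Hence $\Lambda$ vanishes on $Y_j$, and the Hahn--Banach theorem proves the claim.

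Starting from $H_1=e_{r_1}$, choose $H_{j+1}\in Y_{j+1}$ with $\|H_{j+1}-H_j\|_j\leq4^{-j}$. For each $i$, the sequence $(H_j)_{j\geq i}$ converges in $X_i$. The common limit satisfies \eqref{null}, by \eqref{divided} and dominated convergence, and its value at the origin is within $1/3$ of $1$. Its real part is the desired null kernel.

Case (b) reduces to case (a). Since $|\tilde F(z)|\leq\tilde F(\re z)$, Vitali's theorem shows that $\tilde F(rz)/\tilde F(r)\to z^{-k}$ locally uniformly on $\hp_0$ as $r\to\infty$. Fix $\theta_0\in(\pi/k,\pi/2)$. Then $z\tilde F'(z)/\tilde F(z)\to-k$ as $z\to\infty$ in the sector $|\arg z|\leq\theta_0$. The real part of this ratio at $z=re^{i\theta}$ is $\partial_\theta\arg\tilde F(re^{i\theta})$, where the argument is taken continuous and equal to $0$ at $\theta=0$. So for all large $r$ the argument equals $-\pi$ at exactly one $\theta(r)\in(0,\theta_0)$, and $\theta(r)$ is continuous. As $\tilde F$ is real at $re^{i\theta(r)}$, the paths $re^{\pm i\theta(r)}$ satisfy (a), after a shift of the parameter.

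It remains to fit a subordinator to a null kernel $H$ that lies in every $X_j$. Choose $0=t_0<t_1<t_2<\cdots$, tending to infinity, so that for $j\geq 1$,
\[
|H(u,v)|+|\partial_vH(u,v)|\leq e^{-(3j+1)(u+v+1)}\quad\text{whenever $u+v\geq t_j$.}
\]
Let $x_j=2^{-4j}(1+t_j)^{-4}$, and let $S_0$ have L\'evy measure $\sum_{j\geq 1}\delta_{x_j}$. By \eqref{elem} and the inequality $\min(1,y)\leq y^{1/4}$, condition \eqref{growth} holds with $\delta=1/4$. For $t_n\leq t<t_{n+1}$ we also get
\[
(t+1)|\psi_0(s)|\leq3n(t+1)+3|s|^{1/4}\sum_{j>n}(t+1)x_j^{1/4}\leq3n(t+1)+3|s|^{1/4}.
\]
With $\gamma=1/2$, this gives $M(t)\leq Ce^{3n(t+1)}$ on that interval, where $C$ does not depend on $n$. Thus \eqref{dom} holds with $c=1$. The subordinator $S$ is strictly increasing, since its L\'evy measure is infinite, and so the process $D$ of Lemma \ref{construct} is strictly increasing as well.
\end{proof}

\begin{remark}
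Unlike Theorem \ref{main}, this result does not decide every $F$. We do not know the answer for continuous time changes when $\tilde F$ is one-to-one on no half-plane $\hp_a$ and none of (a)--(c) holds. That situation does not occur in the examples below. Case (c) has a counterpart for covariances in Srivastava and Sengupta \cite{SrSe}, who show that a minimum spacing between samples always causes aliasing.
\end{remark}

\begin{example}\label{MLex}
The generalized Mittag-Leffler waiting times of Cahoy and Polito \cite{CP} have $\tilde F(z)=\lambda^k(\lambda+z^\alpha)^{-k}$, where $0<\alpha\leq 1$ and $k,\lambda>0$. The map $\lambda+z^\alpha$ sends $\hp_0$ injectively into the sector $|\arg w|<\alpha\pi/2$, on which $w^{-k}$ is one-to-one if $k\alpha\leq 2$. If $k\alpha>2$, then Theorem \ref{contthm}(b) applies. So the converse holds if and only if $k\alpha\leq 2$, whether or not the time change is required to be continuous. The gamma laws are the case $\alpha=1$, and the processes in \cite{KP} are the case $k=2$.

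For $k=1$, we conclude that a time-changed FPP of order $\alpha$ is a renewal process only when the clock is an inverse subordinator. By \eqref{direct}, it is an FPP of order $\beta$ exactly when the Laplace exponent is a positive multiple of $s^{\beta/\alpha}$, which requires $\beta\leq\alpha$.
\end{example}

\begin{example}
Let $F$ be a mixture of exponential laws, with mixing measure $\nu$. This includes the Weibull laws of shape at most $1$ and the Pareto laws with tail $(1+t)^{-p}$. For distinct $z_1,z_2\in\hp_0$,
\[
\frac{\tilde F(z_1)-\tilde F(z_2)}{z_2-z_1}=\int_0^\infty\frac{\lambda\,\nu(d\lambda)}{(\lambda+z_1)(\lambda+z_2)} .
\]
If $z_1,z_2$ lie strictly on the same side of the real axis, the imaginary part of the integrand is nonzero and of constant sign. Otherwise its real part is positive. Hence $\tilde F$ is one-to-one, a known property of Stieltjes transforms (see Thale \cite{Thale}), and statement (ii) of Theorem \ref{main} holds.
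\end{example}

\begin{example}
Suppose that $\tilde F(z)=z^{-k}A(1/z)$ for large $\re z$, where $k>0$, $A$ is analytic at the origin, and $A(0)>0$. All phase-type laws on $(0,\infty)$ and all finite convolutions of gamma laws have this form. The function $g(z)=zA(1/z)^{-1/k}$ has an expansion $c_1z+c_0+O(1/z)$ at infinity with $c_1>0$. So for large $a$ we have $\re g>0$ and $\re g'>0$ on $\hp_a$, and the second inequality makes $g$ one-to-one on this convex set. Thus $\tilde F=g^{-k}$ is one-to-one on $\hp_a$ when $k\leq 2$. By Theorem \ref{contthm}, the converse holds for continuous time changes if and only if $k\leq 2$.
\end{example}

\section{The inverse stable subordinator}\label{stable}

Even when the converse fails for $F$, a particular inverse subordinator may still be determined by the renewal process that it produces. For gamma waiting times and the clock of the FPP, we can say exactly when this happens. The proof uses Hardy's criterion \cite{SL}: a finite measure $\nu$ on $[0,\infty)$ with $\int e^{\epsilon\sqrt y}\,\nu(dy)<\infty$ for some $\epsilon>0$ is determined by its moments among measures on $[0,\infty)$.

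\begin{theorem}\label{stablethm}
Let $F$ be the gamma law with shape $k>0$ and rate $\lambda>0$. Let $E^*$ be the inverse of a subordinator with Laplace exponent $s^\beta$, $0<\beta<1$, independent of $N$.
\begin{enumerate}
\item[(i)] If $k(1-\beta)\leq 2$, then any time change $E$ for which the processes $N(E(t))$ and $N(E^*(t))$ have the same law is distributed as $E^*$.
\item[(ii)] If $k(1-\beta)>2$, then there is a continuous time change $E$, not an inverse subordinator, for which these two processes have the same law.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $\varphi(s)=(1+s^\beta/\lambda)^{-k}$. Apply Lemma \ref{tail} with $s\geq 1$ and $b=s^\beta/2$, noting that $\tilde F(b)-\varphi(s)\geq s^{-\beta k}/C$. For $x>0$ this gives
\[
\P(G(t)\leq x)\leq Cs^{\beta k}\exp(sx-ts^\beta/2).
\]
For large $t$ take $s=(t/4x)^{1/(1-\beta)}$, so that the exponent is $-sx$. Since $1/(1-\beta)\geq k/2$, there are constants $C_x,c_x>0$ with
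\begin{equation}\label{hardy}
\P(G(t)\leq x)\leq C_x\exp(-c_xt^{k/2})\quad\text{for all $t\geq 0$.}
\end{equation}

Suppose that $h_1,h_2\geq 0$ are left-continuous, obey a bound of the form \eqref{hardy}, and have equal integrals against $F^{*n}$ for all $n\geq 1$. The density of $F^{*n}$ is a multiple of $u^{kn-1}e^{-\lambda u}$. So the images of the two measures $h_i(u)u^{k-1}e^{-\lambda u}du$ under $y=u^k$ have the same moments, and they satisfy Hardy's criterion. Hence $h_1=h_2$ on $(0,\infty)$.

Now fix $x_1,\ldots,x_n>0$ and consider
\[
m(u_1,\ldots,u_n)=\P\big(G(u_1+\cdots+u_i)\leq x_i\text{ for }1\leq i\leq n\big).
\]
This function is left-continuous in each variable, and it is bounded by the right side of \eqref{hardy} with $x=x_n$ and $t=u_1+\cdots+u_n$. Its integrals against products of the measures $F^{*j}$ are determined by the law of $(\tau_j)$, so they are the same for $E$ and $E^*$. Apply the previous paragraph to one variable at a time, as in the proof of Theorem \ref{converse}. It follows that $m$ is the same for $E$ and $E^*$. This determines the law of $G$, and hence that of $E$.

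(ii) Write the stable subordinator as $S=S_0+Y$, where $Y$ collects the jumps larger than $1$. Then $c=1/\Gamma(1-\beta)$, and \eqref{elem} gives \eqref{growth} with $\delta=\beta$. Since $1/(1-\beta)<k/2$, we can choose $\gamma\in(\beta,1)$ and $p$ so that
\[
1<p_0:=\frac{\gamma}{\gamma-\beta}<p<\frac k2 .
\]
Young's inequality gives
\[
(t+1)|\psi_0(s)|\leq\tfrac12\cos(\pi\gamma/2)|s|^\gamma+C(t+1)^{p_0},
\]
and so $M(t)\leq C\exp(C(t+1)^{p_0})$. Let $\eta=e^{i\pi/k}$ and $g(\zeta)=\exp(-(1+\zeta)^p)$, and define
\[
H(u,v)=e^{\lambda(u+v)}\re g(\eta u+\bar\eta v).
\]
The point $\eta u+\bar\eta v$ lies in the sector $\Sigma=\{|\arg\zeta|\leq\pi/k\}$ and has real part $(u+v)\cos(\pi/k)$. On $\Sigma$ we have $\re(1+\zeta)^p\geq\cos(p\pi/k)|1+\zeta|^p$, and both cosines are positive. Therefore
\[
|H(u,v)|+|\partial_vH(u,v)|\leq C\exp(-c'(u+v)^p)
\]
for some $c'>0$, and \eqref{dom} holds because $p>p_0$. Also $H(0,0)=e^{-1}$.

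To verify \eqref{null}, let $g_1(\zeta)=-\int_0^\infty g(\zeta+x)dx$. This is a primitive of $g$ which decays faster than any power in $\Sigma$. Put $\zeta=\eta u+\bar\eta v$. Up to a real factor, the left side of \eqref{null} is the real part of
\begin{multline*}
\int_0^\infty w^{k-1}\int_0^wg\big(\zeta+\eta r+\bar\eta(w-r)\big)\,dr\,dw\\
=\int_0^\infty w^{k-1}\,\frac{g_1(\zeta+\eta w)-g_1(\zeta+\bar\eta w)}{\eta-\bar\eta}\,dw
=\frac{e^{-i\pi}-e^{i\pi}}{\eta-\bar\eta}\int_0^\infty w^{k-1}g_1(\zeta+w)\,dw,
\end{multline*}
where the last step rotates each ray of integration onto the positive axis. This is zero, so $H$ is a null kernel and Lemma \ref{construct} applies. The resulting time change is continuous, because the stable subordinator is strictly increasing.
\end{proof}

\begin{remark}
The rotation of rays is the device behind Stieltjes' examples of laws that are not determined by their moments. Lemma \ref{construct} turns it into an identity for the whole sequence of arrivals. When $k$ is an integer, $N$ counts every $k$th arrival of a Poisson process with rate $\lambda$, so by \cite[Theorem 2.2]{MNV} the process $N(E^*(t))$ counts every $k$th arrival of the FPP. Thus every second arrival always identifies the FPP among Cox processes, every third arrival does so exactly when $\beta\geq1/3$, and every fourth exactly when $\beta\geq1/2$.
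\end{remark}

\end{document}
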